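\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\until}[1]{\mathrel{U_{#1}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Prb}{\mathrm{Pr}}

\title{Faster CSL Model Checking Using Balanced Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang, Jansen, Nielson and Hermanns showed that the probability of a multiple until formula of continuous stochastic logic (CSL) can be approximated by uniformization. For a fixed formula length, their algorithm takes time $\Oh(m\lambda b)$, where $m$ is the size of the Markov chain, $\lambda$ its largest exit rate and $b$ the time bound. We give a randomized algorithm that takes time $m\sqrt{\min\{1+\lambda b,\,n\}}$, where $n$ is the number of states, up to factors polylogarithmic in $m$, $\lambda b$ and the inverse error. It applies to every chain, reversible or not. A sparse chain is thus analysed in time about $n^{3/2}$, however stiff it is.

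The method rests on a rank bound. After the chain has been \emph{balanced}, the solutions of all the shifted linear systems needed for a transient analysis lie close to a subspace of dimension about $\sqrt n$. We show how to solve one such system in nearly linear time, and how to recover all of them from a random sample.

We also prove that the square root is optimal for methods that evaluate a rational function of the generator. A smaller exponent, by any method, would give an algorithm for directed cycles of any fixed length that is subquadratic by a margin independent of the length.
\end{abstract}

\section{Introduction}

Continuous-time Markov chains (CTMCs) are a standard model of performance and dependability, and continuous stochastic logic (CSL) is a standard language for their properties. Aziz, Sanwal, Singhal and Brayton~\cite{ASSB00} introduced the logic. Its central construct bounds the probability $\Prb_s(\varphi)$ of a \emph{multiple until} formula $\varphi=f_1\until{I_1}f_2\until{I_2}\cdots\until{I_{k-1}}f_k$. Baier \emph{et al.}~\cite{BHHK03} reduced the case $k=2$ to transient analysis. Zhang, Jansen, Nielson and Hermanns~\cite{ZJNH12} did so for all $k$, by means of stratified CTMCs. For a chain with states $S$, with $|\R|$ transitions and with exit rates at most $\lambda$, they obtain the running time
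\[
\Oh(|\R|\,k\,\lambda b),
\]
where $b$ is the largest finite time bound. If the last interval is unbounded, a term $(|S|k)^3$ is added.

The factor $\lambda b$ is the number of steps of the uniformized chain. It is large whenever fast and slow events occur in one model, and it can be exponential in the length of the input. Repeated squaring of the transition matrix reduces it to a logarithm, but destroys sparsity and costs at least $|S|^2$. Nearly linear time is known for reversible chains~\cite{OSV12}. For general chains we know of no high-precision bound that improves on both uniformization and squaring.

In this paper we show that all probabilities $\Prb_s(\varphi)$, $s\in S$, of a time-bounded formula can be approximated within $\eps$ in time
\[
\Ot\Bigl(k^{3/2}\,(|S|+|\R|)\,\sqrt{\min\{k+\lambda b,\ k^2|S|\}}\Bigr)
\]
(Thm.~\ref{thm:main}). Here $\Ot$ hides factors polylogarithmic in the size of the input, in $\lambda b$ and in $1/\eps$. So $\lambda b$ is replaced by its square root, and beyond $\lambda b\approx k^2|S|$ it enters only through logarithms. The intervals may be open, closed or half-open in any combination.

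The improvement comes from the transient analysis itself. We first transform the chain into a \emph{balanced} one, whose stationary measure is known exactly. If $Q$ is its generator and $n$ its number of states, then $e^{Q}v$ is approximately a linear combination of $\Ot(\min\{\sqrt{\lambda},n\})$ vectors $(z-Q)^{-1}v$ with $\re z=1$. Each of them can be computed in nearly linear time. This alone gives no subquadratic bound for stiff chains. The main step is to prove that these vectors have numerical rank $\Ot(\sqrt n)$. The reason is that a chain with $n$ states can sustain only a limited amount of undamped oscillation, and we measure that amount by a trace norm. It then suffices to solve $\Ot(\sqrt n)$ of the systems, chosen at random, and to interpolate.

One would like a nearly linear running time, and we give two results that bear on this. Approximating the answer by a rational function of $Q$, applied to $v$, requires degree $\Omega(\sqrt{\min\{\lambda b,n\}})$. Moreover, any algorithm with a smaller exponent would detect directed cycles faster than is known to be possible.

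\subsubsection*{Overview of the article.}
Section~\ref{sec:prelim} fixes notation and lists the results we quote. Section~\ref{sec:product} reduces multiple until to transient analysis. Section~\ref{sec:balanced} introduces balanced CTMCs and proves the rank bound. Section~\ref{sec:solve} gives the solver for shifted systems, and Section~\ref{sec:transient} the transient analysis. Section~\ref{sec:mc} contains the main theorem and the two lower bounds. Related work is discussed in Section~\ref{sec:related}, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Markov Chains}
A labeled CTMC $\C=(S,\R,L)$ has a finite state set $S$, a rate matrix $\R\colon S\times S\to\mathbb R_{\ge0}$ and a labeling $L$ of states by sets of atomic propositions. Its \emph{size} is $m=|S|+|\R|$, where $|\R|$ counts the nonzero rates. A path is a right-continuous function $\sigma\colon\mathbb R_{\ge0}\to S$ with finitely many jumps in each bounded interval. Self-loops do not affect paths, so we discard them. The \emph{generator} $Q$ equals $\R$ off the diagonal and has zero row sums. The \emph{exit rate} of $s$ is $-Q(s,s)$, and $\lambda$ denotes an upper bound on all exit rates. For $v\in\mathbb R^S$, the entry $(e^{tQ}v)(s)$ is the expectation of $v(\sigma(t))$ when $\sigma(0)=s$. We identify a scalar with the corresponding multiple of the identity matrix.

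\subsection{Continuous Stochastic Logic (CSL)}
State formulas are built from atomic propositions, Boolean connectives and comparisons of $\Prb_s(\varphi)$ with a threshold. They are evaluated bottom-up~\cite{BHHK03,ZJNH12}, so we need only consider a path formula
\[
\varphi=f_1\until{I_1}f_2\until{I_2}\cdots\until{I_{k-1}}f_k,\qquad k\ge2,
\]
for which the states satisfying each $f_i$ are known. The $I_i\subseteq\mathbb R_{\ge0}$ are arbitrary nonempty intervals. A path $\sigma$ satisfies $\varphi$ if it has a \emph{witness}: numbers $0=t_0\le t_1\le\dots\le t_{k-1}$ such that $t_i\in I_i$ and $f_i$ holds throughout $[t_{i-1},t_i)$ for $1\le i<k$, and $\sigma(t_{k-1})\models f_k$. The probability of this event from $s$ is $\Prb_s(\varphi)$. The \emph{breakpoints} of $\varphi$ are $0$ and the finite endpoints of the $I_i$. The largest breakpoint is $b$.

\subsection{Cost Model and Known Results}
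As in~\cite{ZJNH12,CKK18}, we count exact operations on real numbers. The notation $\Ot$ hides factors polylogarithmic in the size of the input, in the product of rate and time bound, in the integer weights introduced in Section~\ref{sec:balanced}, and in the inverse accuracy. Our algorithms are randomized. Once all entries of an output vector are accurate with probability $2/3$, coordinatewise medians of $\Oh(\log(1/\delta))$ runs raise this probability to $1-\delta$.

\begin{fact}[Diagonally dominant systems~\cite{CKP16,CKK18,AJSS19}]\label{fact:dd}
Let $Q$ be a generator of size $m$, let $t>0$, and let $A$ be $1-tQ$ or its transpose. Given $y$ and $\eps$, a vector $x$ with $\|Ax-y\|_2\le\eps\|y\|_2$ can be computed with probability at least $9/10$ in time $\Ot(m)$.
\end{fact}

\begin{fact}[Subspace embedding~\cite{Tro11}]\label{fact:embed}
For all $N$ and $n$ there is a random matrix $\Phi$ with $\Ot(N)$ rows and $n$ columns, which can be applied to a vector in time $\Ot(n)$, with the following property. For each subspace of $\mathbb C^n$ of dimension at most $N$, with probability at least $1/2$, all its vectors satisfy $\frac12\|x\|_2\le\|\Phi x\|_2\le2\|x\|_2$.
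\end{fact}
\noindent This is the subsampled randomized Hadamard transform, rescaled and applied to the span of the real and imaginary parts.

\begin{fact}[Crouzeix and Palencia~\cite{CP17}]\label{fact:cp}
If $g$ is analytic near the numerical range $\{\langle x,Ax\rangle:\|x\|=1\}$ of a matrix $A$, then $\|g(A)\|$ is at most $1+\sqrt2$ times the maximum of $|g|$ on that set.
\end{fact}

\begin{fact}[Trapezoidal rule~{\cite[Thm.~5.1]{TW14}}]\label{fact:trap}
Let $g$ be analytic in the strip $|\im y|<a$ and tend to $0$ uniformly as $|y|\to\infty$ there. Suppose that the integral of $|g|$ along each horizontal line in the strip is at most $A$. Then $|h\sum_{j\in\mathbb Z}g(jh)-\int_{\mathbb R}g|\le2A/(e^{2\pi a/h}-1)$ for all $h>0$.
\end{fact}

One further result, on sparsification, is quoted in Section~\ref{sec:solve}.

\section{Product CTMC}\label{sec:product}

We use the idea behind the stratified product of~\cite{ZJNH12}: it is enough to remember the lowest phase that a path can be in. A chain that is stratified for $\varphi$ need not be stratified for a suffix of $\varphi$, so we let the automaton depend on time. We give a complete proof, which covers all types of intervals.

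\subsection{Closing the Intervals}

\begin{lem}\label{lem:close}
Let $\gamma>0$ be less than a third of the distance between any two breakpoints. Obtain $\varphi'$ from $\varphi$ by moving each open finite endpoint inwards by $\gamma$ and closing it. Then $|\Prb_s(\varphi)-\Prb_s(\varphi')|\le4k\lambda\gamma$.
\end{lem}
\begin{proof}
Every witness for $\varphi'$ is one for $\varphi$. With probability at least $1-4k\lambda\gamma$, the path has no jump within distance $\gamma$ of a breakpoint. Consider such a path. For each breakpoint $c$, let $\psi$ map $(c,c+\gamma)$ to $c+\gamma$ and $(c-\gamma,c)$ to $c-\gamma$, and let it fix all other times. Then $\psi$ is monotone, it maps each $I_i$ into the new interval, and $\sigma(\psi(t))=\sigma(t)$. Every state visited during $[\psi(t),\psi(t'))$ is also visited during $[t,t')$. So $\psi$ turns a witness for $\varphi$ into one for $\varphi'$.
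\end{proof}

In the rest of this section the intervals are closed, with endpoints $a_i\le b_i\le\infty$. Replacing $a_i$ by $\max_{j\le i}a_j$ and $b_i$ by $\min_{j\ge i}b_j$ does not change the witnesses, and if an interval becomes empty the probability is $0$. So we assume that both sequences are nondecreasing. Let $0=c_0<\dots<c_r$ be the breakpoints, so $r\le2k-2$, and put $c_{r+1}=\infty$.

\subsection{Automaton and Product}

\begin{defi}[Phase automaton]
For a time $\tau$, a state $s$ and a phase $1\le i<k$, let $\delta_\tau(s,i)=\top$ if $s\models f_k$ and $\tau\in I_i\cap\dots\cap I_{k-1}$. Otherwise let $\delta_\tau(s,i)$ be the least $j$ with $i\le j<k$ such that
\begin{equation}\label{eq:cand}
\tau\in I_i\cap\dots\cap I_{j-1},\qquad s\models f_j,\qquad\tau<b_j,
\end{equation}
and let it be $\bot$ if there is no such $j$.
\end{defi}

The map $\delta_\tau$ is the same for all $\tau\in(c_l,c_{l+1})$. It can be tabulated in time $\Oh(k|S|)$ by descending over $i$.

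\begin{defi}[Product CTMC]
The product has the states $S\times\{1,\dots,k-1\}$ and two absorbing states $\top$ and $\bot$, with which we identify all pairs $(s,\top)$ and $(s,\bot)$. For $0\le l\le r$, the generator $Q_l$ has a transition of rate $\R(s,s')$ from $(s,i)$ to $(s',\delta_\tau(s',i))$, where $\tau\in(c_l,c_{l+1})$. Rates with the same source and target are added. The matrix $B_l$ is the stochastic $0/1$ matrix of the map $(s,i)\mapsto(s,\delta_{c_l}(s,i))$, which fixes $\top$ and $\bot$.
\end{defi}

Each $Q_l$ has $\Oh(k|S|)$ states, size $\Oh(km)$ and exit rates at most $\lambda$.

\begin{thm}\label{thm:product}
Let $u$ be the vector of probabilities of eventually reaching $\top$ under $Q_r$. Then
\[
\Prb_s(\varphi)=\bigl(B_0\,e^{(c_1-c_0)Q_0}B_1\cdots e^{(c_r-c_{r-1})Q_{r-1}}B_r\,u\bigr)(s,1).
\]
If $b_{k-1}<\infty$, then $u$ may be replaced by the indicator vector of $\top$.
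\end{thm}
\begin{proof}
Fix a path $\sigma$, and call its jump times and the breakpoints \emph{events}. An \emph{$(i,\tau)$-witness} is a sequence $\tau=t_{i-1}\le t_i\le\dots\le t_{k-1}$ that satisfies the conditions on a witness for the indices $i,\dots,k$. Let $\tau$ be an event, let $\tau'\le\infty$ be the next one, and put $j=\delta_\tau(\sigma(\tau),i)$.

If $j=\top$, the constant sequence is an $(i,\tau)$-witness. If $j$ is a phase, then any $(j,\tau')$-witness extends to an $(i,\tau)$-witness by $t_i=\dots=t_{j-1}=\tau$.

Conversely, suppose that $j\ne\top$ and that an $(i,\tau)$-witness exists. The intervals are closed and $(\tau,\tau')$ contains no breakpoint, so $t_l<\tau'$ implies $\tau\in I_l$. Hence $t_{k-1}<\tau'$ would give $j=\top$. So $\tau'$ is finite, and there is a least $j'\ge i$ with $t_{j'}\ge\tau'$. This $j'$ satisfies \eqref{eq:cand}, so $j$ is a phase and $j\le j'$. For $j\le l<j'$ we have $a_l\le\tau<b_j\le b_l$, and therefore $\tau'\in I_l$. Setting $t_{j-1}=\dots=t_{j'-1}=\tau'$ gives a $(j,\tau')$-witness with the same $t_{k-1}$.

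Now start in phase $1$, and update the phase by $\delta_\tau$ at every event $\tau$ until $\top$ or $\bot$ is reached. By the first implication, reaching $\top$ implies $\sigma\models\varphi$. By the second, if $\sigma$ has a witness and $\top$ is never reached, then there are infinitely many events, none later than $t_{k-1}$. This is impossible. So $\sigma\models\varphi$ if and only if $\top$ is reached.

Almost surely no jump occurs at a breakpoint. The pair of state and phase then evolves by $B_l$ at time $c_l$ and by $Q_l$ during $(c_l,c_{l+1})$, which proves the formula. If $b_{k-1}<\infty$, then $c_r=b_{k-1}$ and $\delta_{c_r}$ takes only the values $\top$ and $\bot$.
\end{proof}

\section{Balanced CTMCs}\label{sec:balanced}

It remains to compute vectors $e^{tQ}v$. By scaling $Q$ we may take $t=1$.

\begin{defi}[Balanced CTMC]
A generator $Q$ on $n\ge2$ states is \emph{balanced}, with positive integer weights $d_s$ and integer rate $\Lambda$, if its exit rates are at most $\Lambda/2$ and the following holds. The numbers $w(s,s')=d_sQ(s,s')$, $s\ne s'$, are integers, and they are the edge weights of a strongly connected digraph in which each vertex has equal incoming and outgoing weight.
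\end{defi}

For a balanced chain we use the inner product $\langle x,y\rangle=\sum_sd_s\overline{x(s)}y(s)$. Unmarked norms and adjoints refer to it. The matrix $P=1+Q/\Lambda$ is stochastic with stationary measure $d$, so $\|P\|\le1$ by Jensen's inequality. Consequently
\begin{equation}\label{eq:basic}
\re\langle x,Qx\rangle\le0,\qquad\|Q\|\le2\Lambda,\qquad\|(z-Q)^{-1}\|\le1/\re z\quad(\re z>0).
\end{equation}

\subsection{Balancing a CTMC}

\begin{lem}\label{lem:balance}
Let $Q$ be a generator on $S$ of size $m$, with $n=|S|$, and let $0<\eps<1/2$. With probability at least $9/10$, in time $\Ot(m)$, one can compute a balanced generator $\widehat Q$ on $S\cup\{0\}$ with the following properties. It has size $\Oh(m)$, rate $\Lambda=2\lceil\lambda\rceil+2$ and weights polynomial in $n$, $\Lambda$ and $1/\eps$. For every $v\in[-1,1]^S$, extended by $v(0)=0$, and every $s\in S$,
\[
\bigl|e\cdot(e^{\widehat Q}v)(s)-(e^Qv)(s)\bigr|\le6\eps .
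\]
\end{lem}
\begin{proof}
By Fact~\ref{fact:dd} we find $y$ such that all entries of $y^T(1-Q)$ lie in $[1,2]$. The matrix $(1-Q)^{-1}$ is stochastic with diagonal entries at least $1/(1+\lambda)$. Hence $y_s\ge1/(1+\lambda)$ and $\sum_sy_s\le2n$. Let $K=\lceil n(1+\lambda)/\eps\rceil$. For distinct $s,s'\in S$ put
\[
d_s=\lceil Ky_s\rceil,\qquad w(s,s')=\lfloor d_sQ(s,s')\rfloor,\qquad w(s,0)=d_s,
\]
\[
w(0,s)=d_s+\sum_{s'\in S\setminus\{s\}}\bigl(w(s,s')-w(s',s)\bigr).
\]
Then $w(0,s)\ge K-n-n\lambda>0$, so the digraph is strongly connected. Incoming and outgoing weight agree at each $s\in S$, and hence also at $0$. Put $d_0=\lceil\sum_{s\in S}d_s/\eps\rceil$ and $\widehat Q(s,s')=w(s,s')/d_s$ off the diagonal. The exit rates are at most $\lambda+1$, and that of $0$ is at most $\eps$.

Let $Q^\circ$ be $Q$ with an absorbing state $0$ added, which is entered at rate $1$ from every other state. Then $e^{Q^\circ}v=e^{-1}e^Qv$ on $S$. Rounding changes the total rate out of $s\in S$ by at most $n/d_s\le\eps$, so $\|\widehat Q-Q^\circ\|_\infty\le2\eps$. Both matrices generate stochastic semigroups, so Duhamel's formula gives $\|e^{\widehat Q}-e^{Q^\circ}\|_\infty\le2\eps$.
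\end{proof}

\subsection{A Bound on Oscillation}

Let $Q$ be balanced, and write $3-Q=H+\ii K$ with $H$ and $K$ self-adjoint. Then $H\ge3$. The operator $H$ measures damping and $K$ measures oscillation. We write $\|\cdot\|_{\rm tr}$ for the sum of the singular values, and put $\nu=n\lceil\log_2n\rceil$.

\begin{lem}\label{lem:osc}
$\|H^{-1/2}KH^{-1/2}\|_{\rm tr}\le\nu$.
\end{lem}
\begin{proof}
We work in the standard inner product, with unit vectors $e_s$, and write $x\wedge y=xy^T-yx^T$. Let $\mathbf D=\operatorname{diag}(d)$. By balance, $\mathbf D(3-Q)=G-A$, where
\[
G=3\mathbf D+\tfrac12\sum_{s\ne s'}w(s,s')(e_s-e_{s'})(e_s-e_{s'})^T,\qquad
A=\tfrac12\sum_{s\ne s'}w(s,s')\,e_s\wedge e_{s'} .
\]
Thus $H^{-1}K=\ii G^{-1}A$, and it suffices to bound $\|G^{-1/2}AG^{-1/2}\|_{\rm tr}$.

Put $p_s=G^{-1/2}e_s$ and $\rho(s,s')=\|p_s-p_{s'}\|_2^2$. The matrix $G$ is the Laplacian of an electrical network with one further vertex, which is grounded. So $\rho$ is an effective resistance and satisfies the triangle inequality~\cite{KR93}. Also
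\begin{equation}\label{eq:foster}
\tfrac12\sum_{s\ne s'}w(s,s')\rho(s,s')=\operatorname{tr}\bigl(G^{-1}(G-3\mathbf D)\bigr)\le n .
\end{equation}

Consider a simple cycle $s_0,s_1,\dots,s_\ell=s_0$, and abbreviate $p_{s_j}$ by $p_j$. For $\alpha<\beta$ let $F(\alpha,\beta)=\sum_{\alpha\le j<\beta}p_j\wedge p_{j+1}+p_\beta\wedge p_\alpha$. Then $F(\alpha,\alpha+1)=0$, and for $\alpha<\gamma<\beta$,
\[
F(\alpha,\beta)=F(\alpha,\gamma)+F(\gamma,\beta)+(p_\gamma-p_\alpha)\wedge(p_\beta-p_\gamma).
\]
The last term has trace norm at most
\[
2\|p_\gamma-p_\alpha\|_2\|p_\beta-p_\gamma\|_2\le\rho(s_\alpha,s_\gamma)+\rho(s_\gamma,s_\beta)\le\sum_{\alpha\le j<\beta}\rho(s_j,s_{j+1}).
\]
Splitting repeatedly at the midpoint, and using $\ell\le n$, we obtain
\[
\Bigl\|\sum_{j<\ell}p_j\wedge p_{j+1}\Bigr\|_{\rm tr}\le\lceil\log_2n\rceil\sum_{j<\ell}\rho(s_j,s_{j+1}).
\]
The weights $w$ form a circulation, which is a nonnegative combination of simple cycles. Summing over these cycles and applying \eqref{eq:foster} proves the lemma.
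\end{proof}

\begin{exa}
For the directed cycle with $n$ states and rate $\lambda\to\infty$, the trace norm tends to $\sum_{0<j<n}|\cot(\pi j/n)|$, which has order $n\log n$. So Lemma~\ref{lem:osc} is sharp up to a constant factor.
\end{exa}

\subsection{The Rank Bound}

Fix positive integers $p$ and $J$ and a vector $v$ with $\|v\|\le1$, and put
\begin{equation}\label{eq:nodes}
z_j=1+\ii j/p,\qquad x_j=(z_j-Q)^{-1}v .
\end{equation}
A matrix with columns $x_j$ is regarded as a map from the standard inner product to the weighted one.

\begin{thm}[Rank bound]\label{thm:rank}
Let $Q$ be balanced, let $0<\eta<1$, and put $\beta=\ln(1+(J+1)^2/\eta)$. The matrix with columns $x_0,\dots,x_J$ has at most
\[
N_\eta:=\Bigl\lfloor\sqrt{(n+\nu)\,\Gamma}\Bigr\rfloor,\qquad\Gamma:=3+2(p+\beta)(\beta+1),
\]
singular values larger than $\eta$. In particular $N_\eta=\Oh\bigl((p+\beta)\sqrt{n\log n}\bigr)$.
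\end{thm}

The idea is as follows. On the span of many well-separated vectors $x_j$, the generator differs by a rank-one term from an operator with eigenvalues $z_j$. A determinant then shows that it oscillates with very little damping there, and Lemma~\ref{lem:osc} limits the dimension in which this can happen.

\begin{proof}
Suppose that there are $N\ge1$ such singular values. Project the columns onto the span of the corresponding left singular vectors, and choose $N$ projected columns of maximal volume. By Cramer's rule, every projected column is a combination of these with coefficients of modulus at most $1$. The coefficient matrix has norm at most $J+1$. Hence the $N$ chosen columns $x_j$, $j\in A$, form a matrix $X$ whose least singular value is at least $\eta/(J+1)$. Let $V$ be its range, and regard $X$ as an invertible map onto $V$. Then $\sqrt N\,\|X^{-1}\|\le e^\beta-1$.

Let $Q_V$ be the compression of $Q$ to $V$, let $v_V$ be the projection of $v$ onto $V$, and let $Z=\operatorname{diag}(z_j)_{j\in A}$. From $(z_j-Q_V)x_j=v_V$ we get
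\[
z-Q_V=X(z-Z)X^{-1}+v_V\mathbf 1^TX^{-1}.
\]
For $\re z>2$ put $f(z)=\det(z-Q_V)/\det(z-Z)$. The formula for the determinant of a rank-one update gives
\[
f(z)=1+\mathbf 1^T(z-Z)^{-1}X^{-1}v_V,\qquad 1/f(z)=1-\mathbf 1^TX^{-1}(z-Q_V)^{-1}v_V .
\]
The bounds \eqref{eq:basic} also hold for $Q_V$. So both $|f(z)-1|$ and $|1/f(z)-1|$ are at most $(e^\beta-1)/(\re z-1)$, and in particular $\bigl|\ln|f(z)|\bigr|\le\beta$.

Let $\mu_1,\dots,\mu_N$ be the eigenvalues of $Q_V$. With principal logarithms, the function
\[
g(z)=\sum_{l=1}^N\log(z-\mu_l)-\sum_{j\in A}\log(z-z_j)
\]
is analytic for $\re z>2$. It satisfies $e^g=f$ and $|\re g|\le\beta$, and it tends to $0$ at $+\infty$. For real $x\ge2+2e^\beta$ we have $|f(x)-1|\le1/2$, and so $|\im g(x)|\le1$. For real $x>2$, the Schwarz integral formula on discs of radius less than $x-2$ gives $|g'(x)|\le2\beta/(x-2)$. Integrating from $3$ to $2+2e^\beta$ yields
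\begin{equation}\label{eq:arg}
|\im g(3)|\le1+2\beta(\beta+1).
\end{equation}

Write $3-Q_V=H_V+\ii K_V$, and let $\kappa_1,\dots,\kappa_N$ be the eigenvalues of $H_V^{-1/2}K_VH_V^{-1/2}$. This operator is the compression of $H^{-1/2}KH^{-1/2}$ by the isometry $H^{1/2}H_V^{-1/2}$ from $V$ into the whole space. So $\sum_l|\kappa_l|\le\nu$ by Lemma~\ref{lem:osc}.

For $0\le\tau\le1$, the operator $H_V+\ii\tau K_V$ has its eigenvalues in the open right half-plane, and its determinant is $\det H_V\prod_l(1+\ii\tau\kappa_l)$. The sum of the arguments of its eigenvalues and the sum $\sum_l\arctan(\tau\kappa_l)$ are continuous in $\tau$, congruent modulo $2\pi$, and zero at $\tau=0$. They are therefore equal. Taking $\tau=1$ gives
\[
\im g(3)=\sum_l\arctan\kappa_l+\sum_{j\in A}\arctan\frac j{2p}.
\]
Both sums have $N$ terms. Using \eqref{eq:arg} and $\ln J\le\beta$, we find
\[
\sum_l\Bigl(\frac\pi2-\arctan|\kappa_l|\Bigr)\le|\im g(3)|+\sum_{j=0}^J\Bigl(\frac\pi2-\arctan\frac j{2p}\Bigr)\le|\im g(3)|+\frac\pi2+2p(1+\beta)\le\Gamma .
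\]
Since $\pi/2-\arctan\kappa\ge1/(1+\kappa)$ for $\kappa\ge0$, the Cauchy--Schwarz inequality gives
\[
N^2\le\sum_l\frac1{1+|\kappa_l|}\cdot\sum_l(1+|\kappa_l|)\le\Gamma\,(n+\nu).\qedhere
\]
\end{proof}

\section{Solving Shifted Systems}\label{sec:solve}

Fact~\ref{fact:dd} does not apply to the complex matrices $z_j-Q$. We solve these systems by repeated squaring, with one sequence of sparse matrices for all shifts.

For a contraction $T$, let $D_T=(1-T^*T)^{1/2}$. Call an operator $E$ \emph{$\xi$-small for $T$} if $|\langle x,Ey\rangle|\le\xi\,\|D_{T^*}x\|\,\|D_Ty\|$ for all $x,y$. If $\|T\|<1$, this says that $E=D_{T^*}E'D_T$ with $\|E'\|\le\xi$. Up to a constant factor in $\xi$, this is the singular value approximation of Ahmadinejad, Peebles, Pyne, Sidford and Vadhan. We need their sparsification of powers only for lazy walks on strongly connected Eulerian digraphs with integer weights. The matrix $P=1+Q/\Lambda$ is such a walk, with edge weights $\Lambda d_sP(s,s')$.

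\begin{fact}[Sparsification of powers~\cite{APPSV23}]\label{fact:sv}
Let $Q$ be balanced of size $m$, with $\Lambda d_s\le U$ for all $s$. Given $\ell\in\mathbb N$ and $0<\xi<1$, one can compute, with probability at least $1-1/n$, a matrix $\widetilde P$ such that $\widetilde P-P^\ell$ is $\xi$-small for $P^\ell$. The running time is $m+n\xi^{-2}$ and the number of nonzero entries is $n\xi^{-2}$, both up to factors polylogarithmic in $nU\ell/\xi$.
\end{fact}

The following lemma allows us to use this for matrices that are not normal.

\begin{lem}\label{lem:energy}
Let $\|W\|<1$, and let $\ell$ and $\ell'$ divide $\ell_0$. Put $T=W^{\ell'}$. Suppose that vectors $x_\tau,u_\tau$, indexed by $\tau\in\mathbb Z/\ell_0\mathbb Z$, satisfy
\[
x_\tau=Wx_{\tau-1}+D_{T^*}u_\tau,
\]
and that $u$ vanishes outside one residue class modulo $\ell'$. Then
\[
\sum_{\ell\mid\tau}\|D_{W^\ell}\,x_\tau\|^2\le16\sum_\tau\|u_\tau\|^2 .
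\]
\end{lem}
\begin{proof}
Telescoping gives, for every $x$ and every $j\ge1$,
\begin{equation}\label{eq:tele}
\|D_{W^j}x\|^2=\sum_{0\le l<j}\|D_WW^lx\|^2 .
\end{equation}
Since $TD_T=D_{T^*}T$, we have $\|Tx+D_{T^*}u\|^2+\|D_Tx-T^*u\|^2=\|x\|^2+\|u\|^2$ for all $x,u$. For $\tau$ in the class of $u$ we have $x_{\tau+\ell'}=Tx_\tau+D_{T^*}u_{\tau+\ell'}$. Summing the identity over this class, the terms $\|x_\tau\|^2$ cancel, and we get
\[
\sum\|D_Tx_\tau-T^*u_{\tau+\ell'}\|^2=\sum\|u_\tau\|^2 .
\]
So $\sum\|D_Tx_\tau\|^2\le4\sum\|u_\tau\|^2$, where the sums are over the class. By \eqref{eq:tele} this reads
\begin{equation}\label{eq:loss}
\sum_{\text{all }\tau}\|D_Wx_\tau\|^2\le4\sum_\tau\|u_\tau\|^2 .
\end{equation}
The same argument proves \eqref{eq:loss} for sequences indexed by $\mathbb Z$, provided that $u$ has finite support and $x$ vanishes before the first input, since then $x_\tau\to0$.

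Now fix a multiple $\tau$ of $\ell$. For $0\le l<\ell$ write $x_{\tau+l}=W^lx_\tau+x'_{\tau+l}$, where $x'$ is the solution on $\mathbb Z$ that starts from zero and receives only the inputs $u_{\tau+1},\dots,u_{\tau+\ell-1}$. By \eqref{eq:tele}, and by \eqref{eq:loss} for $x'$,
\[
\|D_{W^\ell}x_\tau\|\le\Bigl(\sum_{0\le l<\ell}\|D_Wx_{\tau+l}\|^2\Bigr)^{1/2}+2\Bigl(\sum_{0\le l<\ell}\|u_{\tau+l}\|^2\Bigr)^{1/2}.
\]
Minkowski's inequality over these $\tau$, together with \eqref{eq:loss} for $x$, completes the proof.
\end{proof}

\begin{thm}\label{thm:solve}
Let $Q$ be balanced of size $m$. There is a preprocessing step that takes time $\Ot(m)$ and succeeds with probability at least $9/10$. After it, for any $z$ with $\re z\ge1$, any $y$ and any $\eta$, the vector $(z-Q)^{-1}y$ can be computed within $\eta\|y\|$ in time $\Ot(m)$.
\end{thm}
\begin{proof}
We have $z-Q=(z+\Lambda)(1-W)$, where $W=\zeta P$ and $\zeta=\Lambda/(z+\Lambda)$. Thus $\|W\|\le\Lambda/(\Lambda+1)$. By \eqref{eq:basic} it suffices to find $x$ with $\|y-(1-W)x\|\le\eta\|y\|$.

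\emph{The squaring sequence.} Let $h=\Oh(\log\Lambda)$ be the least positive integer with $(\Lambda/(\Lambda+1))^{2^h}\le1/(128h)$, and let $\xi=1/(64h)$. The preprocessing applies Fact~\ref{fact:sv} to obtain approximations $\widetilde P_i$ of $P^{2^i}$ for $0<i<h$. (If $h>n/10$, then $n$ is polylogarithmic in $\Lambda$, and we compute the powers exactly.) Put
\[
W_i=W^{2^i},\qquad V_0=W,\qquad V_i=\zeta^{2^i}\widetilde P_i\quad(0<i<h),\qquad V_h=0,
\]
and abbreviate $D_i=D_{W_i}$ and $D_i'=D_{W_i^*}$. Each $E_i=V_i-W_i$ is $\xi$-small for $W_i$. For $0<i<h$ this holds because multiplying a contraction $T$ by a scalar of modulus at most $1$ does not decrease $\|D_Ty\|$ or $\|D_{T^*}x\|$. For $i=h$ it follows from $\|W_h\|\le\xi/2$.

For $1\le i\le h$ let
\[
\Delta_i=V_i-V_{i-1}^2=E_i-W_{i-1}E_{i-1}-E_{i-1}W_{i-1}-E_{i-1}^2 .
\]
We have $\|D_iy\|^2=\|D_{i-1}y\|^2+\|D_{i-1}W_{i-1}y\|^2$, and likewise for the adjoints. So each of the four terms is $\xi$-small for $W_i$. Hence $\Delta_i=D_i'F_iD_i$ with $\|F_i\|\le4\xi$.

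\emph{The preconditioner.} Given $y$, compute
\begin{equation}\label{eq:precond}
y_0=y,\qquad y_{i+1}=(1+V_i)y_i,\qquad\bar x_h=y_h,\qquad\bar x_i=\tfrac12\bigl(y_i+(1+V_i)\bar x_{i+1}\bigr),
\end{equation}
and output $\bar x_0$. This takes two products with $P$ and $\Ot(n)$ further operations. For the analysis, consider the system
\begin{equation}\label{eq:lift}
x_\tau=Wx_{\tau-1}+y+\sum_{1\le j\le h,\ 2^j\mid\tau}\Delta_jx_{\tau-2^j},\qquad\tau\in\mathbb Z/2^h\mathbb Z .
\end{equation}
We claim that every solution satisfies, for $0\le i\le h$ and $2^i\mid\tau$,
\[
x_\tau=y_i+V_ix_{\tau-2^i}+\sum_{j>i,\ 2^j\mid\tau}\Delta_jx_{\tau-2^j}.
\]
For $i=0$ this is \eqref{eq:lift}. If $2^{i+1}\mid\tau$, then $\tau-2^i$ is an odd multiple of $2^i$, so $x_{\tau-2^i}=y_i+V_ix_{\tau-2^{i+1}}$. Substituting this proves the claim for $i+1$.

It follows that $x_0=y_h$, and that the values at the odd multiples of $2^i$ are determined by those at the multiples of $2^{i+1}$. So the square system \eqref{eq:lift} has at most one solution, and hence exactly one. Comparing with \eqref{eq:precond}, we see that $\bar x_i$ is the mean of $x_\tau$ over the multiples of $2^i$. Averaging \eqref{eq:lift} over all $\tau$ now gives
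\begin{equation}\label{eq:resid}
y-(1-W)\bar x_0=-\sum_{i=1}^h2^{-i}\Delta_i\bar x_i .
\end{equation}

\emph{Convergence.} Define a norm by
\[
\|y\|_*=\min\Bigl\{\sum_{j=0}^h\|u_j\|\ :\ y=\sum_{j=0}^h2^{-j/2}D_j'u_j\Bigr\}.
\]
Then $\|y\|\le\|y\|_*\le\|(D_0')^{-1}y\|\le\sqrt{\Lambda+1}\,\|y\|$. Fix a minimizing representation of $y$, and put
\[
a_i=\Bigl(2^{-h}\sum_{2^i\mid\tau}\|D_ix_\tau\|^2\Bigr)^{1/2},\qquad a=\max_{1\le i\le h}a_i .
\]
We split the terms that drive $x_\tau=Wx_{\tau-1}+\cdots$ in \eqref{eq:lift} into inputs of the kind treated in Lemma~\ref{lem:energy}. The solution depends linearly on the input.
\begin{itemize}
\item The constant input $2^{-j/2}D_j'u_j$ is the average, over the $2^j$ residue classes modulo $2^j$, of the input $D_j'(2^{j/2}u_j)$ placed on one class. By the lemma it contributes at most $4\|u_j\|$ to each $a_i$.
\item The input $D_j'(F_jD_jx_{\tau-2^j})$ on the multiples of $2^j$ contributes at most $4\cdot4\xi a_j$.
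\end{itemize}
Hence $a\le4\|y\|_*+16h\xi a$, which gives $a\le\frac{16}3\|y\|_*$. By convexity, $\|2^{-i/2}D_i\bar x_i\|\le a_i$. Writing the $i$-th term of \eqref{eq:resid} as $2^{-i/2}D_i'\,(2^{-i/2}F_iD_i\bar x_i)$, we obtain
\[
\|y-(1-W)\bar x_0\|_*\le4h\xi a\le\tfrac13\|y\|_* .
\]
Now apply \eqref{eq:precond} to the residual, add the result to the current solution, and repeat. After $\Oh(\log(\Lambda/\eta))$ iterations the residual has norm at most $\eta\|y\|$.
\end{proof}

\section{Computing Transient Probabilities}\label{sec:transient}

\subsection{Quadrature}

\begin{lem}\label{lem:quad}
Let $Q$ be balanced, let $p\ge2$, and put $M=\min\{\nu,\lceil\sqrt\Lambda\rceil\}$ and $J=96Mp^3$. There are explicit numbers $\alpha_0,\dots,\alpha_J$ of modulus at most $2^{p+1}$ such that, for real $v$ with $\|v\|\le1$ and with the notation \eqref{eq:nodes},
\[
\Bigl\|e^Qv-\re\sum_{j=0}^J\alpha_jx_j\Bigr\|=\Oh(Mp^22^{-p}).
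\]
\end{lem}
\begin{proof}
Let $z$ lie in the numerical range of $Q$. Lemma~\ref{lem:osc} gives $|\im z|\le\nu(3+|\re z|)$. From $\|P\|\le1$ we get $|z|^2\le2\Lambda|\re z|$. Therefore
\[
\re z\le0,\qquad|\im z|\le M(3+|\re z|).
\]
Put $Y=48Mp$ and $F(\zeta)=\bigl(1-(\zeta/(\zeta-Y))^p\bigr)^p$. For $\re\zeta\le3/2$ we have $|\zeta|\le|\zeta-Y|$, and hence
\begin{equation}\label{eq:filter}
|F(\zeta)|\le\min\{2,\,pY/|\zeta|\}^p .
\end{equation}
If $\re z\le-2p$, then $|e^z-e^zF(z)|\le e^{-2p}(1+2^p)\le2^{-p}$. Otherwise $|z|\le6Mp$, so $|z/(z-Y)|\le1/8$ and $|e^z-e^zF(z)|\le2p\,8^{-p}\le2^{-p}$.

By \eqref{eq:filter} we may close a contour to the left, and Cauchy's formula gives
\[
e^zF(z)=\frac1{2\pi}\int_{-\infty}^{\infty}\frac{e^{1+\ii y}F(1+\ii y)}{1+\ii y-z}\,dy .
\]
The integrand is analytic for $|\im y|<1/2$. By \eqref{eq:filter}, the integral of its modulus along each horizontal line in that strip is $\Oh(2^ppY)$. So Fact~\ref{fact:trap} with step $1/p$ gives an error of $\Oh(2^ppYe^{-\pi p})=\Oh(pY2^{-p})$. The nodes with $|y|>J/p=2pY$ contribute $\Oh(pY2^{-p})$ as well, again by \eqref{eq:filter}. Thus
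\[
\Bigl|e^z-\sum_{|j|\le J}\frac{\alpha'_j}{z_j-z}\Bigr|=\Oh(Mp^22^{-p}),\qquad\alpha'_j=\frac{e^{z_j}F(z_j)}{2\pi p}.
\]
Fact~\ref{fact:cp} transfers this bound to $Q$. The terms with indices $j$ and $-j$ are complex conjugates, so we take $\alpha_0=\alpha_0'$ and $\alpha_j=2\alpha_j'$ for $j>0$.
\end{proof}

\subsection{Interpolation from a Random Sample}

For a stiff chain, $J$ is about $n$, and we cannot afford all the systems. Nor can we afford to orthogonalize $\sqrt n$ vectors of length $n$, or to solve a least-squares problem at every node. We use one rational interpolant, with random weights, for a constant fraction of the nodes at once.

\begin{lem}\label{lem:interp}
Let $Q$ be balanced of size $m$ and preprocessed as in Thm.~\ref{thm:solve}. Let $\|v\|\le1$, $0<\eta<1$ and $\Theta=2\Lambda+J+p+1$. Given $\alpha_0,\dots,\alpha_J$, the sum $\sum_j\alpha_jx_j$ can be computed within $\Oh(\eta\Theta^3\sum_j|\alpha_j|)$, with probability at least $9/10$, in time $\Ot\bigl(N(m+J)+N^3\bigr)$, where $N=4(N_\eta+1)$.
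\end{lem}
\begin{proof}
We maintain a set of \emph{open} indices, initially $\{0,\dots,J\}$. An index is closed when we have an approximation of $x_j$. Once at most $N$ indices are open, we solve their systems directly. Until then we have $N\le\Theta$, and we repeat the following round.
\begin{enumerate}
\item Choose a uniformly random set $A$ of $N$ open indices. For $j\in A$, compute $\tilde x_j$ with $\|\tilde x_j-x_j\|\le\eta/\Theta$, and close $j$. The matrices $X$ and $\widetilde X$ with these columns satisfy $\|X-\widetilde X\|\le\eta$.
\item Draw $\Phi$ from Fact~\ref{fact:embed}, acting in orthonormal coordinates. Compute a Cholesky factorization
\[
(\Phi\widetilde X)^*(\Phi\widetilde X)+\eta^2=C^*C .
\]
Draw a vector $g$ of $N$ independent random signs, and put $\omega=C^{-1}g$. Then $\|\Phi\widetilde X\omega\|_2\le\sqrt N$ and $\|\omega\|_2\le\sqrt N/\eta$. If $\|\widetilde X\omega\|>2\sqrt N$, end the round.
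\item For each open $l$, compute $q_l=\sum_{j\in A}\omega_j/(z_l-z_j)$. If $|q_l|\ge1/(12\eta\Theta)$, close $l$ with the approximation
\[
\hat x_l=\frac1{q_l}\sum_{j\in A}\frac{\omega_j}{z_l-z_j}\,\tilde x_j .
\]
\end{enumerate}
We never form the vectors $\hat x_l$. Instead we accumulate the coefficient of each $\tilde x_j$ in $\sum_l\alpha_l\hat x_l$, in time $\Oh(NJ)$. So a round takes time $\Ot(N(m+J)+N^3)$.

\emph{Accuracy.} From
\begin{equation}\label{eq:shift}
(z_l-Q)x_j=v+(z_l-z_j)x_j
\end{equation}
we obtain
\[
q_lx_l=\sum_{j\in A}\frac{\omega_j}{z_l-z_j}\,x_j-(z_l-Q)^{-1}X\omega .
\]
In step~3 we have $\|X\omega\|\le3\sqrt N$. Since $|z_l-z_j|\ge1/p$, replacing each $x_j$ by $\tilde x_j$ changes the sum by at most $p\sqrt N$. Hence $\|\hat x_l-x_l\|\le12\eta\Theta(3+p)\sqrt N=\Oh(\eta\Theta^3)$.

\emph{Progress.} Let $l$ be a uniformly random open index outside $A$. Given $A'=A\cup\{l\}$, the index $l$ is uniform in $A'$. By Thm.~\ref{thm:rank}, there is a subspace of $\mathbb C^{A'}$ of codimension at most $N_\eta+1$, depending only on $A'$, whose vectors $a$ satisfy
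\[
\sum_{j\in A'}a_j=0,\qquad\Bigl\|\sum_{j\in A'}a_jx_j\Bigr\|\le\eta\|a\|_2 .
\]
Let $\Pi$ be the orthogonal projection onto it. Since $\operatorname{tr}(1-\Pi)\le N/4$, we have $\Pi_{ll}\ge1/2$ with probability at least $1/2$. Independently of this, $\Phi$ embeds the range of $\widetilde X$ with probability at least $1/2$. Assume that both events occur. Then the round does not end in step~2.

The vector $a=\Pi e_l/\Pi_{ll}$ lies in the subspace and has $a_l=1$ and $\|a\|_2^2\le2$. Put $\omega'_j=-a_j(z_l-z_j)$ for $j\in A$. Then $\|\omega'\|_2\le\Theta$, and by \eqref{eq:shift},
\[
\sum_{j\in A}\frac{\omega'_j}{z_l-z_j}=1,\qquad X\omega'=-(z_l-Q)\sum_{j\in A'}a_jx_j .
\]
So $\|\widetilde X\omega'\|\le(\sqrt2+1)\eta\Theta$, and therefore $\|C\omega'\|_2\le6\eta\Theta$.

Regard $q_l$ as a linear form $\sum_j\gamma_jg_j$ in $g$. It takes the value $1$ at $C\omega'$, so $\|\gamma\|_2\ge1/(6\eta\Theta)$. For random signs, $\mathbb E|q_l|^2=\|\gamma\|_2^2$ and $\mathbb E|q_l|^4\le3\|\gamma\|_2^4$. The Paley--Zygmund inequality gives $|q_l|\ge\|\gamma\|_2/2$ with probability at least $3/16$, and then $l$ is closed.

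Thus each round closes, in expectation, at least a fraction $3/64$ of the open indices. By Markov's inequality, $\Oh(\log(J+1))$ rounds suffice with probability $9/10$.
\end{proof}

\subsection{Transient Analysis}

\begin{thm}\label{thm:transient}
Let $Q$ be any generator with $n$ states, size $m$ and exit rates at most $\lambda$. Given $t\ge0$, $v\in[-1,1]^n$ and $\eps>0$, all entries of $e^{tQ}v$ can be computed within $\eps$, with probability at least $2/3$, in time
\[
\Ot\Bigl(m\sqrt{\min\{1+\lambda t,\ n\}}\Bigr).
\]
\end{thm}
\begin{proof}
Scale so that $t=1$. By Lemma~\ref{lem:balance} we may assume that $Q$ is balanced, with $\Lambda=\Oh(1+\lambda)$ and weights polynomial in $n\Lambda/\eps$. The weighted norm bounds every entry of a vector, and $\|v\|$ is polynomial in $n\Lambda/\eps$. After normalizing $v$, it therefore suffices to reach an accuracy $\eps'$ in norm, with $\log(1/\eps')=\Oh(\log(n\Lambda/\eps))$. Choose $p=\Oh(\log(n\Lambda/\eps))$ so that the error in Lemma~\ref{lem:quad} is at most $\eps'/2$.

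If $\Lambda\le n$, then $J=\Ot(\sqrt\Lambda)$, and we compute every $x_j$ by Thm.~\ref{thm:solve}. If $\Lambda>n$, we use Lemma~\ref{lem:interp}, with $\eta$ a small constant multiple of $\eps'2^{-p}\Theta^{-4}$. Then $J=\Ot(n)$, and $N=\Ot(\sqrt n)$ by Thm.~\ref{thm:rank}. Since $m\ge n$, the running time is $\Ot(m\sqrt n)$. At most three randomized steps are used, and each fails with probability at most $1/10$.
\end{proof}

The systems of one round can be iterated together. After the preprocessing, the cost is then $\Ot(n^{3/2})$ plus a polylogarithmic number of products of $P$ with an $n\times\Ot(\sqrt n)$ matrix. For dense chains these products can use fast matrix multiplication. So, up to logarithmic factors, the method is never slower than repeated squaring.

\section{Model Checking Algorithm}\label{sec:mc}

\subsection{Approximating $\Prb_s(\varphi)$}

\begin{thm}[Main theorem]\label{thm:main}
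Let $\C$ be a CTMC of size $m=|S|+|\R|$ with exit rates at most $\lambda$. Let $\varphi=f_1\until{I_1}\cdots\until{I_{k-1}}f_k$ have arbitrary intervals and largest breakpoint $b$, and put
\[
T=k^{3/2}\,m\,\sqrt{\min\{k+\lambda b,\ k^2|S|\}}.
\]
With probability at least $2/3$, the values $\Prb_s(\varphi)$ for all $s\in S$ can be approximated within $\eps$
\begin{itemize}
\item in time $\Ot(T)$ if $I_{k-1}$ is bounded,
\item in time $\Ot(T)+\Oh(k|S|^3)$ otherwise.
\end{itemize}
In the second case, suppose that we are given a bound $\theta$ on the expected time until $Q_r$, from any state, enters $\top$ or a state that cannot reach $\top$. Then the cubic term can be dropped, at the price of factors polylogarithmic in $\lambda\theta$.
\end{thm}
\begin{proof}
Apply Lemma~\ref{lem:close} with $4k\lambda\gamma\le\eps/4$, and evaluate the product in Thm.~\ref{thm:product} from right to left. For each exponential, use Thm.~\ref{thm:transient} with accuracy $\eps/(4k)$ and failure probability $1/(10k)$, and clip the result to $[0,1]$. All factors are stochastic matrices, so the errors add up to at most $\eps/2$. Building the matrices takes time $\Oh(k^2m)=\Oh(T)$. Up to logarithmic factors, the exponentials take time
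\[
km\sum_{l<r}\sqrt{\min\{1+\lambda(c_{l+1}-c_l),\ k|S|\}}\ \le\ km\sqrt{r\min\{r+\lambda c_r,\ rk|S|\}}=\Oh(T).
\]

If $I_{k-1}$ is unbounded, we also need the vector $u$. Discard the states that cannot reach $\top$. Phases never decrease, so the linear system for $u$ is block triangular, with $k-1$ blocks of order at most $|S|$. Gaussian elimination solves it in time $\Oh(k|S|^3+km)$.

Given $\theta$, put $t=8\theta/\eps$ and use $(1-tQ_r)^{-1}\mathbf 1_\top$ instead. Its entries are the probabilities of reaching $\top$ before an independent exponential time of mean $t$, so they are within $\theta/t=\eps/8$ of those of $u$. Fact~\ref{fact:dd} computes them within $\eps/8$ in time $\Ot(km)$.
\end{proof}

We have $T\le km(k+\lambda b)$, which is of the order of the bound in~\cite{ZJNH12} as soon as $\lambda b\ge k$ and $|\R|\ge|S|$. In that range we gain a factor of order at least $\sqrt{\lambda b/k}$, up to logarithms, and more once $\lambda b>k^2|S|$. For example, take $k$ fixed, $|\R|=\Oh(|S|)$ and $\lambda b=|S|^3$. Uniformization takes time $|S|^4$ and squaring at least $|S|^2$, while Thm.~\ref{thm:main} gives $\Ot(|S|^{3/2})$.

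\subsection{Optimality of the Square Root}

A method that applies $D$ products or shifted solves in $Q$, starting from $v$ and taking linear combinations, returns a vector $q_2(Q)^{-1}q_1(Q)v$ for polynomials $q_1,q_2$ of degree at most $D$. This class contains uniformization, polynomial and rational Krylov methods, and, with exact solves, the outer loop of our algorithm on a balanced chain. In the following bound the polynomials may depend on the chain.

\begin{prop}\label{prop:degree}
Let $\mu\ge100$ be an integer. Let $Q$ be the generator on $\{0,\dots,2\mu\}$ with a transition of rate $1$ from each $j>0$ to $j-1$, and let $v$ be the indicator vector of $0$. Suppose that $q_1,q_2$ have degree at most $D$, that $q_2(Q)$ is invertible, and that $y=q_2(Q)^{-1}q_1(Q)v$ satisfies $\|y-e^{\mu Q}v\|_\infty\le\mu^{-1/2}$. Then $D\ge\lfloor\sqrt\mu/10\rfloor$.
\end{prop}
\begin{proof}
The vector $q_1(Q)v$ vanishes at all $j>D$. For these $j$, the equation $(q_2(Q)y)_j=0$ is a linear recurrence in $y_j,\dots,y_{j-D}$ with constant coefficients. The coefficient of $y_j$ is $q_2(-1)\ne0$. So $y_1,\dots,y_{2\mu}$ satisfy a recurrence of order at most $D$.

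Let $\Delta=2\lceil4\sqrt\mu\rceil$ and $N=\lfloor\mu/\Delta\rfloor$. For $1\le\alpha,\beta\le N$ put
\[
j(\alpha,\beta)=\mu+\Delta(\alpha+\beta-N-1)-\Delta/2 .
\]
These indices lie in $[1,2\mu]$, and by the recurrence the matrix $Y=(y_{j(\alpha,\beta)})$ has rank at most $D$. Let $A$ be the $0/1$ matrix with ones where $\alpha+\beta\le N+1$, that is, where $j(\alpha,\beta)<\mu$. Then $\|A^{-1}\|_\infty\le2$.

The entry $(e^{\mu Q}v)_j$ is the probability that a Poisson variable of mean $\mu$ is at least $j$. By Chebyshev's inequality, it is within $\mu/(j-\mu)^2$ of $1$ if $j<\mu$, and of $0$ if $j>\mu$. Hence
\[
\|Y-A\|_\infty\le\frac{2\mu}{\Delta^2}\sum_{l\ge0}\frac1{(l+1/2)^2}+\frac N{\sqrt\mu}\le\frac{\pi^2}{64}+\frac18<\frac12 .
\]
So $Y$ is invertible, and $D\ge N\ge\lfloor\sqrt\mu/10\rfloor$.
\end{proof}

Here $e^{\mu Q}v$ is the vector of probabilities of reaching $0$ within time $\mu$. Given $n$, $\lambda$ and $b$, take $\mu=\lfloor\min\{\lambda b,(n-1)/2\}\rfloor$, use the rate $\mu/b$, and add isolated states. This shows that $\Omega(\sqrt{\min\{\lambda b,n\}})$ products or solves are necessary over the whole range of parameters, already for $k=2$.

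For unrestricted algorithms we prove a reduction.

\begin{prop}\label{prop:cycle}
Suppose that, for some $0<\gamma<1/2$, the probability $\Prb_s(f_1\until{I}f_2)$ for bounded $I$ can be approximated in time $\Ot\bigl(m\min\{1+\lambda b,|S|\}^{1/2-\gamma}\bigr)$. Then, for every fixed $\ell$, a cycle of length $\ell$ in a digraph with $m$ edges can be detected in randomized time $\Ot(m^{2-\gamma})$.
\end{prop}
\begin{proof}
By color coding~\cite{AYZ95}, it suffices to consider a graph of size $\Oh(m)$ with layers $V_0,\dots,V_\ell$, whose edges lead from each layer to the next. The layer $V_\ell$ is a copy of $V_0$, and we must decide whether some $u\in V_0$ reaches its copy $u'$. Split $V_0$ into $\Oh(\sqrt m)$ batches of $N\le\sqrt m$ vertices $u_1,\dots,u_N$ each. Let $\Delta=\lceil c\sqrt m\log m\rceil$, where $c$ is a large constant depending on $\ell$.

For one batch we build a CTMC in which every non-absorbing state has exit rate $1$. It starts on an entry path of length $N\Delta$. At its $i\Delta$-th jump on this path it moves to $u_i$ with probability $1/(N-i+1)$, so that $i$ is uniform. It then follows uniformly random edges through the layers. From $u_j'$ it moves onto a common exit path, at distance $(N-j)\Delta$ from an absorbing goal. All other vertices without outgoing edges are absorbing.

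A run through $u_i$ and $u_j'$ reaches the goal after $n_0+(i-j)\Delta$ jumps, where $n_0=N\Delta+\ell+1$. The time this takes differs from the number of jumps by less than $\Delta/2$, except with probability $e^{-\Omega(\Delta/N)}\le m^{-\ell-1}/10$. Consider the formula
\[
\neg\mathit{goal}\until{[n_0-\Delta/2,\ n_0+\Delta/2]}\mathit{goal}.
\]
Its probability is at least $m^{-\ell-1}/2$ if some $u_i$ reaches $u_i'$, and at most $m^{-\ell-1}/10$ otherwise. The chain has size $\Ot(m)$. So each batch is decided in time $\Ot(m^{3/2-\gamma})$.
\end{proof}

The cycle algorithms we know of, such as the $\Oh(m^{2-1/\lceil\ell/2\rceil})$ algorithm of~\cite{AYZ97}, have exponents that tend to $2$ as $\ell$ grows. That this is unavoidable is the cycle hypothesis of Ancona \emph{et al.}~\cite{AHRVW19}. Several other hypotheses of this kind have recently been refuted~\cite{AV26,Fis26}, so we state Prop.~\ref{prop:cycle} only as an implication.

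\section{Related Work}\label{sec:related}

The closest work is that of Zhang \emph{et al.}~\cite{ZJNH12}. Section~\ref{sec:product} is a variant of their construction, and the gain in running time comes from Sections~\ref{sec:balanced}--\ref{sec:transient}. Timed automata specifications~\cite{DHS09,CHKM11} are more expressive than multiple until, but the bound that~\cite{ZJNH12} derives from that approach is also linear in rate times time. Salamati, Soudjani and Majumdar~\cite{SSM20} accelerate time-bounded reachability by model reduction with error bounds.

For symmetric matrices, polynomial Krylov methods already achieve a square root of $\lambda t$~\cite{HL97}. For symmetric diagonally dominant matrices, Orecchia, Sachdeva and Vishnoi~\cite{OSV12} reach nearly linear time by combining rational approximation with Laplacian solvers. We follow that strategy, but for a non-reversible chain the degree cannot be polylogarithmic (Prop.~\ref{prop:degree}). Quadrature for the inverse Laplace transform is classical; see~\cite{TW14}, and~\cite{DP25} for an analysis that includes CTMCs. Ahmadinejad \emph{et al.}~\cite{APPSV23} sparsify long random walks in nearly linear time, at a cost polynomial in the inverse error. The high-precision methods they list are repeated squaring and methods whose cost is linear in the length of the walk.

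Lemma~\ref{lem:osc} is a relative of a bound of Cohen \emph{et al.}~\cite{CKP16}, who used a cycle decomposition to show that the squared Frobenius norm of the normalized Eulerian Laplacian is $\Oh(n^2)$. Our argument needs the trace norm. Older limits on oscillation and timing in chains with $n$ states are the sector bound of Dmitriev and Dynkin~\cite{DD46} and the variance bound of Aldous and Shepp~\cite{AS87}. We have not found Lemma~\ref{lem:osc} or Thm.~\ref{thm:rank} in the literature.

The recursion \eqref{eq:precond} is due to Peng and Spielman~\cite{PS14}. It was analysed with singular value approximation in~\cite{APPSV23} for normal matrices. Lifting to a cycle, as in \eqref{eq:lift}, and approximating for all complex phases at once come from~\cite{AKM20}. The identity in the proof of Lemma~\ref{lem:energy} is the standard unitary dilation of a contraction~\cite{SNF10}. The barycentric formula in Lemma~\ref{lem:interp} is that of Pradovera's minimal rational interpolation~\cite{Pra20}; we add the random nodes and weights and their analysis. The entry and exit paths in Prop.~\ref{prop:cycle} adapt a construction of Potechin and Shallit~\cite{PS20} for unary automata.

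\section{Conclusion}\label{sec:conclusion}

We have shown that time-bounded multiple until formulas of fixed length can be evaluated to high precision, on any CTMC, at the cost of about $\sqrt{\min\{1+\lambda b,|S|\}}$ passes over the chain. This number is optimal for rational methods, up to logarithmic factors.

Our optimality results do not rule out a faster algorithm of a different kind, and they do not concern the dependence on $k$. For unbounded formulas, avoiding the cubic term still requires a bound on the absorption time. The algorithm is randomized, its logarithmic factors are large, and we have counted arithmetic operations rather than bits. Like every approximation algorithm, it does not decide a threshold that lies within $\eps$ of the true probability.

\end{document}
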